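\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ra}{\rightarrow}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ur}{\operatorname{ur}}

\title{Shimura Curves without Points of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

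\begin{abstract}
We show that for infinitely many quaternion discriminants $D$ the Shimura
curve $X^D$ has no point over any number field of degree at most five. For
these $D$ the main Atkin-Lehner quotient $X^D/w_D$ violates the Hasse
principle over $\Q$ and over every quadratic field, and the quaternion algebra
of discriminant $D$ is not the geometric endomorphism algebra of any abelian
surface over $\Q$. Every factor of the Jacobian of $X^D/w_D$ has odd analytic
rank, so Mazur's method is not available. The proof uses instead congruences
with elliptic curves of rank at least three, the Cerednik-Drinfeld
uniformization, and the supersingular points of one fixed Shimura curve.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $B_D$ be the indefinite rational quaternion algebra of discriminant
$D > 1$, and let $X^D_{/\Q}$ be the coarse moduli space of abelian surfaces
with an action of a maximal order of $B_D$. Write $m(X^D)$ for the least degree
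of a number field over which $X^D$ has a point. It is even, because
$X^D(\R) = \emptyset$ \cite{Shimura}. Local considerations give nothing more:
Clark proved that $X^D$ has a point of degree at most two over every completion
of $\Q$ \cite{Clark}. He deduced that for $D > 546$ the curve $X^D$ violates the
Hasse principle over infinitely many quadratic fields. His argument rests on
Faltings' theorems, and it leaves open whether the finite set of quadratic
points is empty.

The main difficulty lies in the quotient $X^{D+} = X^D/w_D$ by the main
Atkin-Lehner involution, whose rational points lift to quadratic points of
$X^D$. By \cite[Main Theorem 2]{Thesis} (see also \cite[Theorem 4b)]{CS}),
$X^{D+}$ has points over every completion of $\Q$. Moreover every newform
occurring in its Jacobian has root number $-1$, so the Mordell-Weil rank is
expected to be at least the genus. In both respects $X^{D+}$ resembles the
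classical curves $X_0^+(p)$.

Earlier nonexistence theorems avoid this quotient. Jordan \cite{Jordan} and
Skorobogatov-Yafaev \cite{SY} treat one quadratic field at a time.
Rotger-Skorobogatov-Yafaev \cite{RSY}, Parent-Yafaev \cite{PY} and Gillibert
\cite{Gillibert} treat quotients by other involutions. Clark-Stankewicz
\cite{CS} treat quadratic twists of $X^D$ by $w_D$, again up to the unknown
finite set $X^{D+}(\Q)$. We know of no earlier infinite family of discriminants
for which $X^{D+}(\Q)$ has been determined, or for which $m(X^D) > 2$. We prove
the following.

\begin{thm}
\label{MT1}
There is a set of primes $q$ of positive density, and for each of them a set of
primes $p$ of positive density, such that for $D = 234446 \cdot q \cdot p$ the
curve $X^D$ has no point over any number field of degree at most $5$. In
particular, the number of $D \leq x$ with $m(X^D) \geq 6$ is $\gg x/\log x$ for
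large $x$.
\end{thm}

\begin{thm}
\label{MT2}
Let $D$ be as in Theorem \ref{MT1}. \\
a) The curve $X^D$ violates the Hasse principle over \emph{every} quadratic or
quartic field over which it has points everywhere locally. \\
b) The curve $X^{D+}$ violates the Hasse principle over $\Q$ and over
\emph{every} quadratic field.
\end{thm}

\begin{thm}
\label{MT3}
Let $D$ be as in Theorem \ref{MT1}. \\
a) If $\mathcal A$ is an abelian surface over a number field $L$ of degree at
most $5$, then $B_D$ does not embed in $\End_L(\mathcal A) \otimes \Q$. \\
b) There is no abelian surface $\mathcal A_{/\Q}$ with
$\End_{\Qbar}(\mathcal A) \otimes \Q \cong B_D$.
\end{thm}

\noindent
Remark: A conjecture attributed to Coleman predicts that only finitely many
algebras occur as geometric endomorphism algebras of abelian surfaces over
$\Q$; see \cite{BFGR}. Theorem \ref{MT3}b) excludes infinitely many indefinite
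quaternion algebras, with no hypothesis on the order or on the field of
definition of the endomorphisms.

\medskip
Here is the idea. Let $D = Nqp$, and let $E$ be an elliptic curve of conductor
$N$. The components of $X^D$ modulo $p$ are labelled by the supersingular points
of the fixed curve $X^N$ modulo $q$. A parametrization $X^N \ra E$ therefore
attaches to every divisor on $X^D$ a point of $E(\F_{q^2})$. If $E(\Q)$ has rank
at least three and $p$ is well chosen, global reciprocity forces this point to
have bounded order whenever the divisor is defined over $\Q$. For effective
divisors of small degree this confines the labels to the reduction of a finite
subset of $X^N(\Qbar)$ which does not depend on $q$. We choose $q$ so that this
whole subset has ordinary reduction.

The two descriptions of the set of labels are those behind the reciprocity laws
of Bertolini and Darmon \cite{BD05}, which build on work of Ribet
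\cite{Ribet89,Ribet90}. They use Heegner points on $X^D$ to bound Selmer groups
of $E$. We argue in the opposite direction, using points of $E$ to constrain
arbitrary points of $X^D$. Component groups were applied to rational points on
Shimura curves in \cite{PY}, in combination with a quotient of rank zero.
Finite fibers of Shimura parametrizations of curves of rank two were used by
Geng \cite{Geng} for the class number one problem.

In \S 2 we state a general criterion (Theorem \ref{Criterion}). After recalling
the special fibers in \S 3, we prove it in \S 4. In \S 5 we verify it for three
elliptic curves of conductor $234446$. The primes $q$ and $p$ come from
Chebotarev's theorem, and we do not exhibit numerical values for them.

\section{A criterion for the absence of points of small degree}
\noindent
For a discriminant $N > 1$ put $J^N = \Jac(X^N)$. For each prime $s \nmid N$
there is a Hecke correspondence $T_s$ on $X^N$, symmetric and of degree $s+1$.
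For each $s \mid N$ there is an Atkin-Lehner involution $w_s$, and these
generate a group $W$. All of these operators commute. We use the following
standard facts.

\begin{itemize}
\item[(J1)] $J^N$ is isogenous over $\Q$ to the new part of $J_0(N)$. On the
factor attached to a newform $f$, the operators $T_s$ ($s \nmid N$) and $w_s$
($s \mid N$) act as $a_s(f)$ \cite{Ribet80}, \cite[\S 1]{BD96}.
\item[(J2)] All endomorphisms of $J^N$ are defined over $\Q$, and
$\End(J^N) \otimes \Q$ is the product of the totally real coefficient fields of
these newforms \cite{Ribet75}. In particular every abelian subvariety of
$J^N_{/\Qbar}$ is stable under the $T_s$.
\item[(J3)] For $s \nmid N\ell$, one has $\Fr_s^2 - T_s \Fr_s + s = 0$ on the
$\ell$-adic Tate module of $J^N$ (the Eichler-Shimura relation).
\end{itemize}

\noindent
Let $E_1, \ldots, E_k$ be pairwise nonisogenous elliptic curves over $\Q$ of
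conductor $N$, and put $A = E_1 \times \cdots \times E_k$. By modularity and
(J1) there is a surjection $\pi: J^N \ra A$. Fix a prime $r \nmid N$, put
$\theta = T_r - r - 1$, and define
\[ \phi = (\phi_1, \ldots, \phi_k): X^N \ra A, \qquad \phi(x) = \pi(\theta x). \]
We extend $\phi$ additively to divisors. For every divisor $\xi$, of any degree,
\begin{equation}
\label{Equivariance}
\phi_i(T_s \xi) = a_s(E_i) \phi_i(\xi) \quad (s \nmid N), \qquad
\phi_i(w_s \xi) = a_s(E_i) \phi_i(\xi) \quad (s \mid N).
\end{equation}
Since $a_r(E_i) \neq r+1$, the homomorphism $J^N \ra A$ induced by $\phi$ is
surjective.

\begin{thm}
\label{Criterion}
Let $d \geq 1$. Suppose: \\
a) Each $E_i(\Q)$ has rank at least $3$. \\
b) The map $(X^N)^d \ra A$, $(x_1, \ldots, x_d) \mapsto \sum_j \phi(x_j)$, has
finite fibers over the torsion points of $A(\Qbar)$. \\
Then there is a set of primes $q$ of positive density, and for each of them a
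set of primes $p$ of positive density, such that $X^{Nqp}$ has no effective
$\Q$-rational divisor of degree $2d$.
\end{thm}

\section{Special fibers of Shimura curves}
\noindent
In this section $q \nmid N$ is a prime with $q \equiv 1 \pmod{12}$, and
$p \nmid Nq$ is another prime. We put $D = Nqp$.

\subsection{The class set}
Let $V$ be the set of right ideal classes of a maximal order in the definite
quaternion algebra of discriminant $Nq$. For $s \nmid Nq$ the Brandt operator
$T_s$ acts on $\Z[V]$. As $q$ splits in $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$,
every order in this algebra has unit group $\{\pm 1\}$. So the matrix of each
$T_s$ is symmetric.

\subsection{Good reduction: $X^N$ modulo $q$}
The curve $X^N$ has a smooth proper model over $\Z[1/N]$, to which $\phi$
extends by the N\'eron property.

\begin{thm}
\label{SS}
All supersingular points of $X^N_{/\overline{\F}_q}$ are defined over
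$\F_{q^2}$. They are in bijection with $V$, compatibly with $T_s$ for all
$s \nmid Nq$.
\end{thm}

\begin{proof}
See \cite{Ribet89} and \cite[\S 11]{Carayol}.
\end{proof}

\noindent
We fix such a bijection. Reducing $\phi$ modulo $q$ gives a homomorphism
\[ \overline{\phi}: \Z[V] \ra A(\F_{q^2}). \]
By (\ref{Equivariance}), it satisfies
$\overline{\phi}_i \circ T_s = a_s(E_i) \overline{\phi}_i$ for all
$s \nmid Nq$, including $s = p$.

\subsection{Cerednik-Drinfeld reduction: $X^D$ modulo $p$}

\begin{thm}
\label{CD}
The curve $X^D$ has a regular semistable model $\mathcal X_{/\Z_p}$ with the
following properties. \\
a) The components of the geometric special fiber are projective lines
$C_{v,j}$, indexed by $(v,j) \in V \times \Z/2\Z$. Distinct components with the
same $j$ are disjoint, and $C_{v,0} \cdot C_{v',1}$ is the coefficient of $v'$
in $T_p v$. \\
b) Frobenius sends $C_{v,j}$ to $C_{v,j+1}$, and its square acts trivially on
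the dual graph. \\
c) For $s \nmid D$, $T_s$ extends to a finite \'etale correspondence on
$\mathcal X$, which acts on the labels $v$ by the Brandt operator $T_s$.
\end{thm}

\begin{proof}
This is the Cerednik-Drinfeld theorem \cite{BC}, in the form worked out in
\cite{JL} and \cite[\S 4]{Ribet90}. The triviality of the unit groups in \S 3.1
means that the uniformizing group acts freely on the Bruhat-Tits tree. This is
why the model is regular and the correspondences are \'etale.
\end{proof}

\noindent
For a divisor $\xi$ on $X^D$ over $\Q_p^{\ur}$, with closure $\overline{\xi}$ in
the model, put
\[ \red(\xi) = \sum_{v,j} (\overline{\xi} \cdot C_{v,j}) \, v \in \Z[V]. \]

\begin{lemma}
\label{Red}
a) The map $\red$ is invariant under Frobenius and commutes with $T_s$ for
$s \nmid D$. \\
b) If $\xi$ is principal, then $\red(\xi) \in (T_p - p - 1)\Z[V]$. \\
c) If $\xi$ is effective of degree $2d$ and defined over $\Q_p$, then
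$\red(\xi) = 2(v_1 + \cdots + v_d)$ for some $v_1, \ldots, v_d \in V$.
\end{lemma}

\begin{proof}
Part a) follows from Theorem \ref{CD}b) and c), the projection formula, and the
symmetry of the Brandt matrices. If $\xi$ is principal, then $\overline{\xi}$ is
linearly equivalent to a combination of components, and $C_{v,j}$ contributes
$T_p v - (p+1)v$. This proves b). In c), the intersection numbers are
nonnegative, their sum is $2d$, and
$\overline{\xi} \cdot C_{v,0} = \overline{\xi} \cdot C_{v,1}$ by Theorem
\ref{CD}b).
\end{proof}

\section{A reciprocity law}
\noindent
Throughout this section we assume the hypotheses of Theorem \ref{Criterion}.

By (J2) the $E_i$ have no complex multiplication and are pairwise nonisogenous
over $\Qbar$. So the image of $G_{\Q} = \Gal(\Qbar/\Q)$ on the torsion of $A$ is
open in the group of tuples in $GL_2(\widehat{\Z})^k$ with equal determinants
(\cite{Serre}; see \cite{Lombardo} for $k > 2$). Fix a finite set of primes $S$
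with the following properties.

\begin{itemize}
\item[(S1)] $S$ contains the primes dividing $6Nr \prod_i (a_r(E_i) - r - 1)$,
and those dividing $\#E_i(\Q_s)_{\rm tors}$ for some $i$ and some $s \mid N$.
\item[(S2)] For $n$ prime to $S$, the image of $G_{\Q}$ on $A[n]$ consists of
all tuples in $GL_2(\Z/n\Z)^k$ with equal determinants.
\end{itemize}

\subsection{The choice of $q$}

\begin{prop}
\label{Chooseq}
There are an integer $n_0 \geq 1$ and a set of primes $q \notin S$ of positive
density such that: \\
a) $q \equiv 1 \pmod{12}$. \\
b) $\#A(\F_{q^2}) = n_0 n$, with $n = n(q)$ prime to $S$. \\
c) There are no supersingular points
$v_1, \ldots, v_d \in X^N(\overline{\F}_q)$ with
$n_0 \sum_j \overline{\phi}(v_j) = 0$.
\end{prop}

\begin{proof}
By openness of the Galois image there is $\tau \in G_{\Q}$ such that, for each
$\ell \in S$, the determinant $\Delta_\ell$ of $\tau^4 - 1$ on the $\ell$-adic
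Tate module of $A$ is nonzero. Put
\[ \sigma_0 = \tau^2, \qquad
n_0 = \prod_{\ell \in S} \ell^{\ord_\ell(\Delta_\ell)}, \qquad
n_1 = n_0 \prod_{\ell \in S} \ell. \]
Being a square, $\sigma_0$ acts trivially on every quadratic field.

By hypothesis, only finitely many $d$-tuples in $X^N(\Qbar)$ map to $A[n_0]$.
Let $\Sigma$ be the finite set of their coordinates. Let $U$ be an open normal
subgroup of $G_{\Q}$ acting trivially on $A[n_1]$, on $\Sigma$, on
$\Q(\sqrt{-1}, \sqrt{-3})$, and on the imaginary quadratic fields attached to
the CM points of $\Sigma$.

For a non-CM point $z \in \Sigma$, let $\Omega_z$ be its orbit under the
iterates of $T_r$. We claim that the closed set
\[ \{ \sigma \in \sigma_0 U : \sigma^2 \text{ fixes } \Omega_z
\text{ pointwise} \} \]
has empty interior. Suppose it contains a coset $\sigma U'$, with
$U' \subset U$ open and normal in $G_{\Q}$. The group $U'$ fixes $z$, so it
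preserves $\Omega_z$. From $(\sigma u)^2 = \sigma^2 (\sigma^{-1} u \sigma) u$ we
see that $u^{-1}$ and $\sigma^{-1} u \sigma$ act in the same way on $\Omega_z$
for all $u \in U'$. Thus inversion is a homomorphism on the image of $U'$, and
that image is abelian. But since $z$ is not a CM point, $\Omega_z$ is the vertex
set of the tree of $PGL_2(\Q_r)$, and every sufficiently small open subgroup of
$G_{\Q}$ acts on it through an open subgroup of $PGL_2(\Z_r)$ \cite{Ohta}. This
contradiction proves the claim.

We may therefore choose $\sigma \in \sigma_0 U$ and, for each non-CM point
$z \in \Sigma$, a point $z' \in \Omega_z$ with $\sigma^2 z' \neq z'$. Let $K$ be
a Galois number field which contains the fixed field of $U$ and over which all
the $z'$ are defined. Let $q$ be a sufficiently large prime lying under a prime
$\mathfrak q$ of $K$ with Frobenius $\sigma|_K$. Such $q$ have positive density.

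Part a) is clear. Part b) holds because $\#A(\F_{q^2}) = \det(\Fr_q^2 - 1)$ and
$\sigma$ agrees with $\sigma_0$ on $A[n_1]$. For c), the preimage of $A[n_0]$ in
the integral model of $(X^N)^d$ is finite and flat away from finitely many
primes. As $q$ is large, any $v_j$ occurring in c) is therefore the reduction
modulo $\mathfrak q$ of some $z \in \Sigma$. If $z$ is a CM point, then $q$
splits in its CM field, so the reduction is ordinary. Otherwise $z'$ and
$\sigma^2 z'$ have distinct reductions, again because $q$ is large. Then the
reduction of $z'$ is not defined over $\F_{q^2}$, so it is ordinary by Theorem
\ref{SS}. The reduction of $z$ is isogenous to it, hence also ordinary.
\end{proof}

\subsection{The choice of $p$}
Fix $q$ and $n$ as in Proposition \ref{Chooseq}. For each $i$ and each prime
power $\ell^a$ exactly dividing $n$, choose
\begin{equation}
\label{Points}
c_{i,\ell} \in E_i(\Q) \quad \text{with} \quad
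c_{i,\ell} \notin \ell E_i(\Q), \quad c_{i,\ell} \in \ell^a E_i(\Q_q).
\end{equation}
Such a point exists. Indeed $E_i(\Q_q)$ is the product of $\Z_q$ and a finite
group on two generators, whose $q$-part is cyclic because
$\mu_q \not\subset \Q_q$. So every subgroup of $E_i(\Q_q)/\ell^a$ is generated
by two elements. As $E_i(\Q)/\ell$ needs at least three generators, the kernel
of $E_i(\Q) \ra E_i(\Q_q)/\ell^a$ is not contained in $\ell E_i(\Q)$.

\begin{prop}
\label{Choosep}
There is a set of primes $p \nmid Nqrn$ of positive density such that: \\
a) $p \equiv 2$ and $a_p(E_i) \equiv p+1 \pmod n$ for all $i$. \\
b) For all $i$ and $\ell$, the Kummer class of $c_{i,\ell}$ generates the
unramified subgroup $H^1_{\ur}(\Q_p, E_i[\ell^a])$.
\end{prop}

\begin{proof}
Let $K = \Q(A[n])$. The Kummer cocycles of the $c_{i,\ell}$ together give a
cocycle $\gamma: G_{\Q} \ra A[n] = \bigoplus_{i,\ell} E_i[\ell^a]$, and
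$\gamma(G_K)$ is a Galois submodule. By (S2), $\Gal(K/\Q)$ contains the central
element $-1$, so $H^1(K/\Q, E_i[\ell]) = 0$. As
$c_{i,\ell} \notin \ell E_i(\Q)$, the image of $\gamma(G_K)$ in each quotient
$E_i[\ell]$ is therefore nonzero. These quotients are simple and pairwise
nonisomorphic by (S2). So $\gamma(G_K)$ surjects onto their sum, and
$\gamma(G_K) = A[n]$ by Nakayama's lemma.

Choose $\sigma \in G_{\Q}$ acting on each $E_i[n]$ as the diagonal matrix with
entries $1$ and $2$. After multiplying $\sigma$ by an element of $G_K$, we may
assume that each component of $\gamma(\sigma)$ generates the cyclic group
$E_i[\ell^a]/(\sigma - 1)$. Every large prime $p$ whose Frobenius is close to
$\sigma$ has the required properties.
\end{proof}

\subsection{The reciprocity law}
Fix $p$ as in Proposition \ref{Choosep}, and put $D = Nqp$ and $J = J^D$.

\begin{thm}
\label{Reciprocity}
For every $\Q$-rational divisor $\xi$ on $X^D$, the point
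$\overline{\phi}(\red \xi) \in A(\F_{q^2})$ has order prime to $n$.
\end{thm}

\noindent
For the proof, fix $i$ and a prime power $\ell^a$ exactly dividing $n$. Write
$E = E_i$, $c = c_{i,\ell}$ and $R = \Z/\ell^a\Z$. Let $\mathcal T$ be the
$\ell$-adic Tate module of $J$, and let
\[ Q = \mathcal T \Big/ \Big( \ell^a \mathcal T +
\sum_{s \nmid D\ell} (T_s - a_s(E)) \mathcal T \Big). \]
The next lemma is a version over $R$ of a theorem of Boston, Lenstra and Ribet
\cite{BLR}, and we follow their argument.

\begin{lemma}
\label{Isotypic}
There is an $R$-module $P$, with trivial Galois action, such that
$Q \cong E[\ell^a] \otimes_R P$.
\end{lemma}

\begin{proof}
Let $G$ be a finite quotient of $G_{\Q}$ through which the actions on $Q$ and
$E[\ell^a]$ factor, and let $\tr$ and $\det$ refer to $E[\ell^a]$. Define an
anti-involution of $R[G]$ by $\sigma^* = \det(\sigma)\sigma^{-1}$. By (J3) and
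Chebotarev's theorem, $x + x^*$ acts on $Q$ as $\tr(x)$ for all $x \in R[G]$.

By (S2) the map $R[G] \ra \End(E[\ell^a]) = M_2(R)$ is surjective. Let $x$ be in
its kernel. For $y \in R[G]$, both $x$ and $xy$ have trace zero, so on $Q$ we
have $xy = -(xy)^* = y^* x$. Hence $xyz = z^* y^* x = z^* xy = xzy$ on $Q$. So
$x$ kills the submodule $Q' = \sum_{y,z} (yz - zy)Q$.

If $Q' \neq Q$, then some character $\epsilon$ of $G$ occurs in
$(Q/Q') \otimes \overline{\F}_\ell$, and $\tr = \epsilon + \epsilon^{-1}\det$
modulo $\ell$. This contradicts the absolute irreducibility of $E[\ell]$. Thus
$x$ kills $Q$, so $Q$ is an $M_2(R)$-module, and the lemma follows by Morita
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reciprocity}]
Let $\chi: E(\F_{q^2}) \ra R$ be any homomorphism, and put
$\psi = \chi \circ \overline{\phi}_i \circ \red$. It is enough to show that
$\psi(\xi) = 0$. By Lemma \ref{Red} and Proposition \ref{Choosep}a), $\psi$
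kills principal divisors, is invariant under Frobenius, and satisfies
$\psi \circ T_s = a_s(E)\psi$ for $s \nmid D$. Now $\theta\xi$ has degree zero,
and $\psi(\theta\xi)$ is a unit multiple of $\psi(\xi)$ by (S1). So it suffices
to show that $\psi$ vanishes on $J(\Q)$.

\smallskip
\emph{Step 1: $\psi$ is detected by the ramification of a cohomology class.}
Let $I$ be the inertia group at $p$, and let $\Phi$ be the $\ell$-primary part of
the geometric component group of $J$ at $p$. The points of $J(\Q_p^{\ur})$
reducing to the identity component form an $\ell$-divisible group. So the
$\ell$-adic completion of $J(\Q_p^{\ur})$ is $\Phi$, and $\psi$ induces a map
$\Phi \ra R$. The Kummer map embeds $\Phi$ in
\[ H = H^1(I, \mathcal T) = \mathcal T_I(-1) \]
with torsion-free cokernel.

Since $J$ has purely toric reduction, $\mathcal T_I \otimes \Q_\ell$ is the
first homology of the dual graph \cite[Expos\'e IX]{SGA7}. By Theorem
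\ref{CD}b), $\Fr_p^2$ therefore acts as $1$ on $\Phi$ and as $p^{-2}$ on
$H/\Phi$. As $p^2 \equiv 4 \not\equiv 1 \pmod \ell$, the operator
\[ e = \frac{\Fr_p^2 - p^{-2}}{1 - p^{-2}} \]
is a projector from $H$ onto $\Phi$. It commutes with $\Fr_p$ and with the $T_s$.

By Lemma \ref{Isotypic}, $Q$ is unramified at $p$. Hence $\psi \circ e$ factors
through a Frobenius-invariant linear form on
\[ H^1(I, Q) = Q(-1) = E[\ell^a](-1) \otimes_R P. \]
Frobenius has eigenvalues $p^{-1}$ and $1$ on $E[\ell^a](-1)$, so the map to its
coinvariants is a surjection $\lambda: E[\ell^a](-1) \ra R$. Our linear form is
then $\lambda \otimes u$ for some $u: P \ra R$. Let
\[ \alpha: J[\ell^a] \ra Q \xrightarrow{1 \otimes u} E[\ell^a] \]
be the resulting map of $G_{\Q}$-modules. Given $x \in J(\Q)$, let
$\kappa \in H^1(\Q, E[\ell^a])$ be the image under $\alpha$ of the Kummer class
of $x$. By construction,
\begin{equation}
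\label{Residue}
\psi(x) = \lambda(\kappa|_I).
\end{equation}

\smallskip
\emph{Step 2: $\kappa$ is unramified at $p$.} Let $\kappa_c$ be the Kummer class
of $c$. The local Tate pairings $\langle \kappa, \kappa_c \rangle_s$ sum to
zero. We show that each term with $s \neq p$ vanishes.

At the real place this holds because $\ell$ is odd. For $s \mid N$, the group
$E(\Q_s)$ is $\ell$-divisible by (S1), so $\kappa_c$ is locally trivial. At
$s = q$ it is locally trivial by (\ref{Points}). For $s \nmid D$, both $J$ and
$E$ have good reduction, and $\alpha$ extends to their finite flat
$\ell^a$-torsion group schemes over $\Z_s$. (For $s = \ell$ this is Raynaud's
theorem \cite{Raynaud}, which applies since $\ell > 2$.) So the localization of
$\kappa$ lies in $H^1_{\rm fl}(\Z_s, E[\ell^a])$, which equals the Kummer image
of $E(\Q_s)$ by Lang's theorem. This image is isotropic and contains $\kappa_c$.

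It follows that $\langle \kappa, \kappa_c \rangle_p = 0$. By Proposition
\ref{Choosep}b), $\kappa$ is orthogonal to $H^1_{\ur}(\Q_p, E[\ell^a])$, which
is its own annihilator. So $\kappa|_I = 0$, and $\psi(x) = 0$ by
(\ref{Residue}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Take $q$ and $p$ as above, and suppose $\xi$ is an effective $\Q$-rational
divisor of degree $2d$ on $X^D$. By Lemma \ref{Red}c),
$\red(\xi) = 2(v_1 + \cdots + v_d)$. Since $n$ is odd, Theorem
\ref{Reciprocity} shows that $\sum_j \overline{\phi}(v_j)$ has order prime to
$n$. It lies in a group of order $n_0 n$, so it is killed by $n_0$. This
contradicts Proposition \ref{Chooseq}c).
\end{proof}

\section{The discriminant $234446$}
\noindent
From now on $N = 234446 = 2M$, where $M = 117223$ is prime, and $X = X^N$. The
genus formula gives $g(X) = 1 + (M-1)/12 - 1/2 = 9769$.

\subsection{Three elliptic curves}
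The following curves appear in Cremona's tables \cite{Cremona}. We verify
directly what we need about them.
\begin{align*}
E_1 &: y^2 + xy = x^3 + x^2 - 696x + 6784, \\
E_2 &: y^2 + xy = x^3 - x^2 - 79x + 289, \\
E_3 &: y^2 + xy + y = x^3 + x^2 - 949x - 7845.
\end{align*}
\[
\begin{array}{c|ccc|ccc}
 & \Delta & c_4 & c_6 & a_2 & a_M & a_3 \\ \hline
E_1 & 2^6 M & 33433 & -6112061 & -1 & -1 & -1 \\
E_2 & 2^2 M & 3801 & -232605 & -1 & +1 & -3 \\
E_3 & 2^{18} M & 45553 & 6436279 & +1 & +1 & -1
\end{array}
\]
In each case $c_4$ is prime to $\Delta$, so the conductor is $N$. For
$s \mid N$, one has $a_s = +1$ exactly when $-c_6$ is a square in $\Q_s$. The
last three columns show that the curves are pairwise nonisogenous.

\begin{lemma}
\label{Rank}
Each $E_i(\Q)$ has rank at least $3$.
\end{lemma}

\begin{proof}
Completing the square puts $E_i$ in the form $y^2 = F_i(x)$. The table lists
$F_i$, three points on this model, and a root $e_s$ of $F_i$ modulo $s$ for
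$s = 5, 11, 17$.
\[
\begin{array}{l|l|l}
F_i & \text{points} & e_5, e_{11}, e_{17} \\ \hline
4x^3 + 5x^2 - 2784x + 27136 & (15,1), (16,16), (19,59) & 2, 9, 7 \\
4x^3 - 3x^2 - 316x + 1156 & (5,1), (6,4), (7,13) & 4, 8, 0 \\
4x^3 + 5x^2 - 3794x - 31379 & (-9,16), (-21,116), (-25,64) & 2, 7, 12
\end{array}
\]
Each root gives a homomorphism $E_i(\Q) \ra \F_s^\times/\F_s^{\times 2} = \F_2$,
sending an integral point with $x \not\equiv e_s$ to the class of $x - e_s$.
With rows indexed by the primes and columns by the points, the values are
\[
\begin{pmatrix} 1&0&1 \\ 1&1&1 \\ 0&0&1 \end{pmatrix}, \qquad
\begin{pmatrix} 0&1&1 \\ 1&0&1 \\ 1&1&1 \end{pmatrix}, \qquad
\begin{pmatrix} 0&1&1 \\ 1&0&0 \\ 0&0&1 \end{pmatrix}.
\]
These matrices are invertible over $\F_2$. No $F_i$ has a root modulo $3$, so
$E_i(\Q)[2] = 0$, and the lemma follows.
\end{proof}

\subsection{Quotients of $X$}
Here we work over $\C$ and write $T = T_3$. We have
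$X = \Gamma \backslash \mathcal H$, where $\Gamma$ is the image in $PSL_2(\R)$
of the norm one units of a maximal order $\OO \subset B_N$. The next lemma is
close to results of Clozel and Ullmo on correspondences commuting with a Hecke
operator \cite{CU}.

\begin{lemma}
\label{Descent}
Let $f: X \ra Y$ be a finite map of smooth curves. Suppose that for general $x$
the divisor $f_*(Tx)$ depends only on $f(x)$. Then $f$ is the quotient map by a
subgroup of $W$.
\end{lemma}

\begin{proof}
Let $Z = f^* f_*$, a symmetric correspondence on $X$. The hypothesis gives
$ZTZ = (\deg f) ZT$. The left side is symmetric, so $ZT = TZ$.

Let $\mu$ be the hyperbolic area form, and write $Z\mu = f^* f_* \mu = u\mu$. In
a local coordinate $z$ at any point, each of $\mu$ and $Z\mu$ is the Euclidean
area form times a power of $|z|$ times a positive continuous function. So $u$
extends to a continuous function $X \ra [1, \infty]$. From $T\mu = 4\mu$ and
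$ZT = TZ$ we get $\sum_{x' \in Tx} u(x') = 4u(x)$. Hence the closed set on which
$u$ is minimal is stable under $T$. Orbits of $T$ are dense by strong
approximation, so $u$ is constant. Thus $\mu$ is pulled back from $Y$.

Let $F: \mathcal H \ra Y$ be the composite map, and let
$\Gamma' = \{\gamma \in PSL_2(\R) : F \circ \gamma = F\}$. Two points of a
general fiber of $F$ are related by a local biholomorphism preserving $F$. It
preserves $\mu$, so it is a local isometry and extends to an element of
$\Gamma'$. Therefore $Y = \Gamma' \backslash \mathcal H$, and $\Gamma'$ contains
$\Gamma$ with finite index.

In particular $\Gamma'$ lies in the commensurator of $\Gamma$, which is
contained in $B_N^\times/\Q^\times$. For $s \nmid N$, the group $\Gamma'$ has a
finite orbit on the tree of $PGL_2(\Q_s)$, hence a fixed point. The only point
fixed by $\Gamma$ is the vertex $\OO \otimes \Z_s$. So $\Gamma'$ normalizes
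$\OO$, which means that $\Gamma'/\Gamma \subset W$.
\end{proof}

\noindent
For the next lemma compare \cite{Rotger}. The use of gonality in this way goes
back to Kenku and Momose \cite{KM}.

\begin{lemma}
\label{Aut}
$\Aut(X) = W$.
\end{lemma}

\begin{proof}
By (J2), a nontrivial automorphism $w$ is an involution and commutes with $T$ on
$J^N$. So $(1+w)Tx$ and $(1+w)Twx$ are linearly equivalent effective divisors of
degree $8$. By Abramovich's theorem \cite{Abramovich}, the gonality of $X$ is at
least $\frac{21}{200}(g(X)-1) > 8$. So the two divisors are equal, and Lemma
\ref{Descent} applies to $X \ra X/w$.
\end{proof}

\subsection{Finiteness of the fibers}
Let $A = E_1 \times E_2 \times E_3$, and let $\phi: X \ra A$ be as in \S 2.

\begin{prop}
\label{Fibers}
All fibers of the map $X^2 \ra A$, $(x,x') \mapsto \phi(x) + \phi(x')$, are
finite.
\end{prop}

\begin{proof}
Let $C = \phi(X)$. Since $C - C$ generates $A$, the group of translations
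preserving $C$ is finite. Multiplying $\phi$ by an integer multiplies this group
by the same integer, so we may assume that it is trivial. Then every isogeny of
$A$ maps $C$ birationally onto its image.

Suppose the fiber over $b \in A(\C)$ is infinite. Then $C = b - C$. Let
$Y_{/\Q}$ be the normalization of $C$, let $f: X \ra Y$ be the induced map, and
let $\iota$ be the involution $y \mapsto b - y$ of $Y_{/\C}$. By
(\ref{Equivariance}), $W$ acts on $Y$ compatibly with $f$. On the invariant
differentials of $E_1, E_2, E_3$, pulled back to $Y$, these involutions act by
the signs
\[ w_2: (-,-,+), \qquad w_M: (-,+,+), \qquad \iota: (-,-,-). \]
In particular $W$ acts faithfully on $Y$. The three involutions commute by (J2),
so they generate a group $(\Z/2\Z)^3$.

\smallskip
\emph{Step 1: $g(Y)$ is odd and at least $5$.} Point stabilizers are cyclic, so
they have order at most $2$, and the Riemann-Hurwitz formula gives
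$4 \mid 2g(Y) - 2$. Clearly $g(Y) \geq 3$. If $g(Y) = 3$, then $Y/w_M$ has genus
$2$, so $Y \ra Y/w_M$ is an \'etale double cover defined over $\Q$. Then
$\Jac(Y/w_M)$ has a rational point of order $2$. But it is isogenous over $\Q$
to $E_2 \times E_3$, so it has $7 \cdot 5$ points over $\F_3$, a contradiction.

\smallskip
\emph{Step 2: a family of pencils of degree $4$.} Since $\iota \notin W$, Lemma
\ref{Aut} shows that $\deg f > 1$. Among the factorizations
\[ X \xrightarrow{f'} Y' \ra Y \]
of $f$ over $\C$ with $Y' \ra Y$ \'etale and $\deg f' > 1$, choose one with
$\deg f'$ minimal. Then $g' = g(Y')$ is odd and at least $5$, and $g' = 5$ only
if $Y' = Y$. As $W$ acts faithfully on $Y$, the map $f'$ is not the quotient by
a subgroup of $W$.

If the kernel of $f'_*: J^N \ra \Jac(Y')$ were disconnected, then $f'$ would
factor through a nontrivial cyclic \'etale cover of $Y'$
\cite[Prop.~11.4.3]{BL}. By minimality $f'$ would be equal to that cover,
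contrary to Lemma \ref{Aut}. So the kernel is connected, and by (J2) $T$ induces
an endomorphism $t$ of $\Jac(Y')$. Again by (J2), $t$ is fixed by the Rosati
involution, and its eigenvalues on $H^0(Y', \Omega^1)$ are real. They include
the numbers $a_3(E_i)$, namely $-1, -3, -1$.

Consequently the class of $f'_*(Tx)$ depends only on $f'(x)$. It defines a
nonconstant map
\[ h: Y' \ra \Pic^4(Y'), \qquad h(y) - h(y') = t(y - y'). \]
By Lemma \ref{Descent}, the divisor $f'_*(Tx)$ itself does not depend only on
$f'(x)$. So the general class $h(y)$ contains more than one effective divisor.
In other words $h(Y')$ is a curve in the Brill-Noether locus $W^1_4(Y')$.

For general $x$, monodromy permutes the four points of $Tx$ as $PSL_2(\F_3)$
permutes $\PP^1(\F_3)$, so doubly transitively. Their images in $Y'$ are
therefore all distinct or all equal. In the second case $f'$ would be constant
on the infinite set of points at even distance from $x$ in its Hecke tree. So
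they are distinct. The fixed part of $|f'_*(Tx)|$ is a proper subdivisor
invariant under monodromy, hence zero. Thus the general class $h(y)$ is base
point free.

\smallskip
\emph{Step 3: no such family exists.} On a hyperelliptic curve of genus at least
$5$, the only base point free class in $W^1_4$ is twice the hyperelliptic class.
As $h$ is nonconstant, $Y'$ is not hyperelliptic.

Suppose $g' \geq 7$. By Mumford's theorem \cite[IV, Theorem 5.2]{ACGH}, a
nonhyperelliptic curve of genus at least $7$ with $\dim W^1_4 \geq 1$ is
trigonal or bielliptic. By the Castelnuovo-Severi inequality, a trigonal curve
with a base point free pencil of degree $4$ has genus at most $6$. By the same
inequality, on a bielliptic curve of genus greater than $5$ every such pencil
factors through the bielliptic map. The bielliptic involution would then divide
the four points of $f'_*(Tx)$ into two pairs, invariantly under monodromy. This
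contradicts double transitivity.

So $g' = 5$ and $Y' = Y$. Let $\Theta$ be the theta divisor. By Martens' theorem
$W^1_4$ has dimension one, so its class is $\Theta^4/12$
\cite[IV, Theorem 5.1 and VII, Theorem 4.4]{ACGH}. Hence
\[ \Theta \cdot h(Y) \leq \Theta \cdot W^1_4 = 5!/12 = 10. \]
On the other hand, up to translation, the composite of $h$ with
$\Jac(Y) \ra A$ is the map $Y \ra C$ followed by the isogeny $(-1,-3,-1)$ of
$A$. So $h$ is birational onto its image, and
\[ \Theta \cdot h(Y) = t^*\Theta \cdot \frac{\Theta^4}{4!}
= \tr\big(t^2 \mid H^0(Y, \Omega^1)\big) \geq 1 + 9 + 1 = 11. \]
This contradiction completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{MT1}]
By Lemma \ref{Rank} and Proposition \ref{Fibers}, Theorem \ref{Criterion}
applies with $d = 2$. So $X^D$ has no effective rational divisor of degree $4$,
and hence no closed point of degree $2$ or $4$. It has no closed point of odd
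degree, because $X^D(\R) = \emptyset$. The counting statement follows by fixing
$q$ and letting $p$ vary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Part a) is immediate from Theorem \ref{MT1}. (By the local results of
\cite{Clark} and weak approximation, there are infinitely many such fields of
each degree.) For b), a point of degree at most $2$ on $X^{D+}$ would lift to a
point of degree at most $4$ on $X^D$. As recalled in \S 1, $X^{D+}$ has points
over every completion of $\Q$, hence over every completion of every number
field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
If $B_D$ embeds in $\End_L(\mathcal A) \otimes \Q$, then $\mathcal A$ is
isogenous over $L$ to a surface with an action of a maximal order. This gives a
point of $X^D(L)$, so a) follows from Theorem \ref{MT1}.

For b), let $L$ be the field of definition of the endomorphisms of $\mathcal A$.
Then $\Gal(L/\Q)$ embeds in $\Aut(B_D) = B_D^\times/\Q^\times$. If the class of
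$\beta \in B_D^\times$ has finite order $j > 2$, then $\beta/\overline{\beta}$
is a root of unity of order $j$ in the quadratic field $\Q(\beta)$. So this
field is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$. Neither embeds in $B_D$, because
$q \equiv 1 \pmod{12}$. Hence $\Gal(L/\Q)$ is a subgroup of $PGL_2(\C)$ of
exponent at most $2$, and $[L:\Q] \leq 4$. This contradicts a).
\end{proof}

\section{Final remarks}
\noindent
The obstruction found here is of Brauer-Manin type. In the proof of Theorem
\ref{Reciprocity}, the Cartier dual of $\alpha$ carries $\kappa_c$ to a class in
$H^1(\Q, J^D)$. Step 2 shows that this class is locally trivial away from $p$.
Step 1 shows that its value at $p$ on a divisor depends only on the components
which the divisor meets. The genus of $X^D$ grows with $p$ but the set of
components does not, and this is what allows one argument to treat infinitely
many curves.

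\medskip
Since $X^D_0(N')$ and $X^D_1(N')$ map to $X^D$ for every level $N'$ prime to
$D$, Theorem \ref{MT1} applies to all of these curves as well.

\medskip
The form of Coleman's conjecture which is uniform in the degree implies that
$m(X^D)$ is unbounded. We have not proved this. Theorem \ref{Criterion} holds for
every $d$, but one should expect its second hypothesis to require at least $d$
curves of large rank with one and the same conductor. Nor have we treated the
quotient of $X^D$ by the full Atkin-Lehner group. For that quotient the method
calls for two curves of large rank with the same conductor, both split at every
bad prime, and of our three curves only $E_3$ has this property.

\end{document}
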